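\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[W-constraints for Fano orbifold curves]{W-Constraints for Gromov--Witten Invariants\\ of Fano Orbifold Curves}
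\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the descendant Gromov--Witten potential of every Fano orbifold curve satisfies W-constraints, with one current for each node of the associated ADE diagram. Together with the divisor equation they determine all invariants of positive degree, in all genera. The usual W-algebra of the affine root system is trivial. We replace it by an algebra of currents quantising the characters of the simply connected group, and derive the constraints from local loop equations.
\end{abstract}

\subjclass[2020]{14N35; 17B69; 53D45}
\maketitle

\section{Introduction}

The Virasoro constraints determine the Gromov--Witten invariants of a point \cite{Kon}. For a target curve they only remove the descendants of the unit class \cite{OP}. In the orbifold case \cite{JT} they do not remove the descendants of the point class or of the twisted sectors. For simple singularities the additional linear constraints are known. Bakalov and Milanov proved that the descendant potential is a highest weight vector for the W-algebra of the root system of vanishing cycles \cite{BM}, and Liu, Yang and Zhang proved that this characterises it \cite{LYZ}. The next case is that of affine root systems, which are realised by Fano orbifold curves \cite{DZ,MT,Ros,MST}. Their potentials satisfy Hirota equations \cite{MT,MST}, but to our knowledge the problem of finding W-constraints for them has remained open. One obstacle is that the algebra of \cite{BM} is trivial for an affine root system, as we check in Appendix~\ref{app}. In this paper we construct a replacement for it, prove the corresponding constraints, and show that they determine the invariants.

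Let $X=\bp^1_{a_1,a_2,a_3}$ be the projective line with orbifold points $x_1,x_2,x_3$ of orders $a_k\geq1$, and assume that $\chi=\sum_k1/a_k-1$ is positive. The Chen--Ruan cohomology $H$ has a basis consisting of the unit $\one$, the class $\pt$ of an ordinary point, and the classes $\phi_{k,p}$ of age $p/a_k$ for $0<p<a_k$. The non-zero pairings are $(\one,\pt)=1$ and $(\phi_{k,p},\phi_{k,a_k-p})=1/a_k$. Put $t_m=t^0_m\one+t^{\pt}_m\pt+\sum t_m^{k,p}\phi_{k,p}$ and $t(z)=\sum_{m\geq0}t_mz^m$. The partition function is
\begin{equation}\label{pot}
Z=e^{G/\hbar^2},\qquad G=\sum_{g,n,d\geq0}\frac{\hbar^{2g}Q^d}{n!}\big\langle t(\psi_1),\ldots,t(\psi_n)\big\rangle_{g,n,d},
\end{equation}
where the $\psi$-classes are those of the coarse curve.

Let $\Phi$ be the root system whose Dynkin diagram has a central node $\alpha_0$ and three legs $\alpha_{k,1},\ldots,\alpha_{k,a_k-1}$, numbered outwards. It is of type ADE because $\chi>0$. We write $r$ for its rank, $\hh$ for its complex span, $(\cdot|\cdot)$ for the form in which roots have square $2$, $\Lambda$ for the weight lattice and $W$ for the Weyl group. With $\zeta_k=e^{2\pi\ii/a_k}$, define linear forms $\rk$, $\deg$ and $c_{k,p}$ on $\hh$ by
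\begin{equation}\label{forms}
\begin{array}{c|ccc}
&\rk&\deg&c_{k,p}\\ \hline
\alpha_0&1&0&1\\
\alpha_{l,j}&0&1/a_l&\delta_{k,l}\big(\zeta_k^{-pj}-\zeta_k^{-p(j-1)}\big)
\end{array}
\end{equation}
For $\mu\in\hh$ let $\ell_\mu=\rk(\mu)(\chi\ln\lambda-\ln Q)+2\pi\ii\deg(\mu)$ and
\[
\tilde I^{(-1)}_\mu(\lambda)=\rk(\mu)\,\lambda\,\one+\ell_\mu\,\pt+\sum_{k,p}c_{k,p}(\mu)\frac{\lambda^{1-p/a_k}}{1-p/a_k}\,\phi_{k,p}.
\]
Define $\tilde I^{(m)}_\mu$ for all $m\in\bz$ by $\tilde I^{(m+1)}_\mu=\partial_\lambda\tilde I^{(m)}_\mu$, taking the primitives which vanish at $\lambda=0$ when $m<-1$. For $v\in H$ let $\partial_m[v]$ be the derivative along $v$ in the variable $t_m$. We introduce the free fields $J_\mu=\hbar^2\nabla_\mu+J^-_\mu$, where
\begin{equation}\label{fields}
\nabla_\mu(\lambda)=\sum_{m\geq0}(-1)^m\partial_m\big[\tilde I_\mu^{(m+1)}(\lambda)\big],\qquad
J^-_\mu(\lambda)=-\sum_{m\geq0}\big(\tilde I_\mu^{(-m)}(\lambda),\,t_m-\delta_{m,1}\one\big),
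\end{equation}
and the formal coordinate
\[
\xi(\lambda)=\lambda-\sum_{m\geq0}t^0_m\frac{\lambda^m}{m!}.
\]

To state the results we need the algebra of currents. Let $\Pi$ be the polynomial ring in variables $y_\mu^{(m)}$, $m\geq0$, which depend linearly on $\mu\in\hh$. This is the Heisenberg vertex algebra of $\hh$. We give $y^{(m)}_\mu$ \emph{order} $m$ and \emph{weight} $m+1$, and we write $y_\mu=y_\mu^{(0)}$ and $y_\mu(a)=\sum_my_\mu^{(m)}a^m/m!$. The screening operator of a root $\alpha$ is
\begin{equation}\label{screen}
\Sigma_\alpha v=\Res_w\ \exp\Big(\int_0^wy_\alpha(a)\,\dd a\Big)\ v\Big|_{y_\mu(a)\mapsto y_\mu(a)-\frac{(\alpha|\mu)}{w-a}},
\end{equation}
where we expand in powers of $a/w$ and $\Res_w$ takes the coefficient of $w^{-1}$. Let $\Pi_\alpha\subset\Pi$ be its kernel.

Let $\ca_k$ be the span of the products of an exponential $e^{y_\mu}$, $\mu\in\Lambda$, and a monomial of order $k$ in the variables $y_\nu^{(m)}$ with $m\geq1$. Thus $\ca_0=\bc[\Lambda]$ is the ring of functions on the torus $T=\operatorname{Hom}(\Lambda,\bc^*)$. A \emph{current} is an element $P=\sum_{k\geq0}P_k$ of $\ca=\prod_k\ca_k$, and its \emph{symbol} is $P_0$. Given $\mathsf p\in T$, replace $e^{y_\mu}$ by $\mathsf p(\mu)\sum_ny_\mu^n/n!$ and collect the terms of each weight. We call the resulting elements of $\Pi$ the \emph{Taylor components} of $P$ at $\mathsf p$.

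\begin{definition}
For $\alpha\in\Phi$, let $\cw_\alpha$ be the space of currents whose Taylor components lie in $\Pi_\alpha$ at every point $\mathsf p$ with $\mathsf p(\alpha)=1$. We put $\cw=\bigcap_{\alpha\in\Phi}\cw_\alpha$.
\end{definition}

\begin{theorem}\label{th:exist}
Every element of $\bc[\Lambda]^W$ is the symbol of a current in $\cw$. Moreover, put $\Gamma^j_\mu=\exp\int_{-j/2}^{j/2}y_\mu(a)\,\dd a$. For every integer $j\geq1$ and every minuscule weight $\varpi$, the currents
\begin{equation}\label{explicit}
\sum_{\mu\in W\varpi}\Gamma^j_\mu\qquad\text{and}\qquad\sum_{\gamma\in\Phi}\Gamma^j_\gamma-\frac{j^2}{2}\sum_{\nu}\big(y_\nu(j/2)-y_\nu(-j/2)\big)^2
\end{equation}
belong to $\cw$, where $\nu$ runs over an orthonormal basis of $\hh$.
\end{theorem}

A current $P$ defines a linear differential operator $\widehat P(\lambda)$ in the variables $t$. In $\sum_k\hbar^kP_k$ we substitute $\partial_\xi^m(J_\mu/\xi')$ for $y^{(m)}_\mu$, and we regularise products by subtracting $\hbar^2(\mu|\nu)/(\xi_1-\xi_2)^2$ from each contraction. Formula \eqref{expect} below makes this precise.

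\begin{theorem}\label{th:main}
Let $X$ be a Fano orbifold curve. For every $P\in\cw$, the coefficient of each monomial in $Q$, $\hbar$ and $t$ in $Z^{-1}\widehat P(\lambda)Z$ is a polynomial in $\lambda$.
\end{theorem}

In particular the coefficients of the negative powers of $\lambda$ in $\widehat P(\lambda)$ annihilate $Z$. These are the W-constraints. Call a series $G\in\bc[[Q,\hbar^2,t]]$ \emph{admissible} if $G|_{Q=\hbar=0}$ has no term linear in $t$. The potential \eqref{pot} is admissible.

\begin{theorem}\label{th:unique}
Choose currents in $\cw$ whose symbols generate the algebra $\bc[\Lambda]^W$, for instance one for each of the $r$ fundamental characters. Any admissible series which satisfies the conclusion of Theorem~\ref{th:main} for these currents differs from the Gromov--Witten potential by a series in $Q$, $\hbar$ and the $t^0_m$ alone.
\end{theorem}

The ambiguity cannot be reduced, since the operators contain no derivative in $t^0_m$. Thus the W-constraints determine every invariant with at least one insertion which is not a descendant of $\one$. With the divisor equation they determine every invariant of positive degree.

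\begin{remark}
The symbols of \eqref{explicit} are power sums of weights, so they generate the characters of the exterior powers of the minuscule and adjoint representations. In types $A$, $D$ and $E_6$ these include all fundamental characters, and the currents \eqref{explicit} suffice in Theorem~\ref{th:unique}. In types $E_7$ and $E_8$ the remaining generators are constructed order by order, and we do not give a closed formula for them.
\end{remark}

The method of deriving constraints at $\lambda=\infty$ from regularity at the critical values is that of \cite{BM}, which builds on Givental's treatment of periods \cite{GivA}. Its local input is the recursion of \cite{DOSS,Mil}. Borot and Norbury \cite{BN} carried out the passage from local to global loop equations for $\bp^1$, where the periods are logarithmic, and obtained the Virasoro constraints. The logarithm makes the monodromy an affine Weyl group, and our currents are periodic in $y$ in order to be insensitive to its translations. Currents of the shape \eqref{explicit} are familiar from deformed W-algebras and $qq$-characters \cite{FR,Nek,KP}. For $X=\bp^1$ and $t^0_m=0$, the first of them gives Nekrasov's equation for the Plancherel measure \cite{Nek}. Theorem~\ref{th:unique} rests on a triangularity of the kind used in \cite{LYZ} and in the theory of Airy structures \cite{BBCCN}.

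Section~\ref{sec:GW} defines the correlators and states the results on Gromov--Witten invariants which we use. Section~\ref{sec:W} studies $\cw$ and proves Theorem~\ref{th:exist}. In Section~\ref{sec:loop} we derive the local loop equations. Theorems~\ref{th:main} and~\ref{th:unique} are proved in Sections~\ref{sec:main} and~\ref{sec:unique}.

\section{Gromov--Witten invariants}\label{sec:GW}

Throughout, a property of a formal series in $\hbar$ and $t$, such as holomorphy in $\lambda$, is meant coefficient by coefficient.

\subsection{Correlators}

The Grothendieck group $K(X)$ is the direct sum of the root lattice and $\bz\delta$, where
\[
\alpha_0=[\mathcal O],\qquad\alpha_{k,j}=[\mathcal O(jx_k)]-[\mathcal O((j-1)x_k)],
\]
and $\delta$ is the class of an ordinary point. We extend \eqref{forms} by $\deg\delta=1$ and $\rk\delta=c_{k,p}(\delta)=0$. Then \eqref{fields} makes sense for every element of $K(X)\otimes\bc$. The symmetrised Euler form is
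\begin{equation}\label{pairing}
(\mu|\nu)=\chi\rk(\mu)\rk(\nu)+\sum_{k,p}a_k^{-1}c_{k,p}(\mu)\,c_{k,a_k-p}(\nu).
\end{equation}
It extends the form on $\hh$ and has radical $\bc\delta$. The vectors of square $2$ in $K(X)$ form the affine root system $\Phi+\bz\delta$.

Let $G$ be admissible. Its correlators are
\[
\omega_1^\mu=J_\mu^-+\nabla_\mu G,\qquad
\omega_n^{\mu_1,\ldots,\mu_n}=\hbar^{2n-2}\big(\nabla_{\mu_1}(\lambda_1)\cdots\nabla_{\mu_n}(\lambda_n)G+\delta_{n,2}B^0_{\mu_1,\mu_2}\big)\quad(n\geq2),
\]
where, with $s=p/a_k$,
\[
B^0_{\mu,\nu}=\frac{1}{(\lambda_1-\lambda_2)^2}\bigg\{\chi\rk(\mu)\rk(\nu)+\sum_{k,p}\frac{c_{k,p}(\mu)c_{k,a_k-p}(\nu)}{a_k}\Big(s\Big(\frac{\lambda_1}{\lambda_2}\Big)^{1-s}+(1-s)\Big(\frac{\lambda_2}{\lambda_1}\Big)^{s}\Big)\bigg\}.
\]
They are symmetric in the pairs $(\mu_i,\lambda_i)$. The expansion of $B^0_{\mu,\nu}$ in $|\lambda_1|>|\lambda_2|$ is $\nabla_\mu(\lambda_1)J^-_\nu(\lambda_2)$, so that $\omega_{n+1}=\hbar^2\nabla\omega_n$ for all $n\geq1$. Put $\xi_i=\xi(\lambda_i)$ and
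\[
\kappa_n^{\mu_1,\ldots,\mu_n}=\frac{\omega_n^{\mu_1,\ldots,\mu_n}}{\xi'(\lambda_1)\cdots\xi'(\lambda_n)}-\delta_{n,2}\frac{\hbar^2(\mu_1|\mu_2)}{(\xi_1-\xi_2)^2}.
\]
These series have no poles on the diagonals.

Let the index $b=(\mu,m)$ run over pairs consisting of a basis vector of $\hh$ and an integer $m\geq0$. Write $y_b=y_\mu^{(m)}$, and let $\kappa_{b_1,\ldots,b_n}$ be the value of $\partial_{\xi_1}^{m_1}\cdots\partial_{\xi_n}^{m_n}\kappa_n^{\mu_1,\ldots,\mu_n}$ at $\lambda_1=\cdots=\lambda_n=\lambda$. By Wick's theorem $Z^{-1}\widehat P(\lambda)Z$ is the expectation of $\sum_k\hbar^kP_k$ for variables with these cumulants. We take this as its definition:
\begin{equation}\label{expect}
\langle P\rangle=Z^{-1}\widehat P(\lambda)Z=\sum_{k\geq0}\hbar^k\exp\bigg(\sum_{n\geq2}\frac1{n!}\sum_{b_1,\ldots,b_n}\kappa_{b_1,\ldots,b_n}\frac{\partial^n}{\partial y_{b_1}\cdots\partial y_{b_n}}\bigg)P_k\,\bigg|_{y_b=\kappa_b}.
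\end{equation}
Since $\kappa_n=O(\hbar^{2n-2})$, finitely many terms contribute to each power of $\hbar$. The same formula defines $\langle v\rangle$ for $v\in\Pi$, with $v_k$ the part of order $k$.

From \eqref{fields} we see that $J^-_\mu-\xi'\ell_\mu$ is free of logarithms. Hence $\kappa_1^\mu-\ell_\mu$ is free of logarithms, and it vanishes at $Q=\hbar=t=0$. For $\mu\in\Lambda$ we have $e^{\ell_\mu}=e^{2\pi\ii\deg\mu}(\lambda^\chi/Q)^{\rk\mu}$. So for a suitable integer $N$ and every current $P$,
\[
\langle P\rangle\in\cf[[\hbar,t]],\qquad\cf=\bc((\lambda^{-1/N}))((Q^{1/N})).
\]
Let $\cf_+=\bc[\lambda]((Q^{1/N}))$. Theorem~\ref{th:main} states that $\langle P\rangle\in\cf_+[[\hbar,t]]$.

The role of the coordinate $\xi$ is explained by the identities $\nabla_\delta=0$ and $J_\delta^-=2\pi\ii\,\xi'$. They give
\begin{equation}\label{delta}
\kappa_1^\delta=2\pi\ii,\qquad\kappa_n^{\delta,\mu_2,\ldots,\mu_n}=0\quad(n\geq2).
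\end{equation}
Thus adding $n\delta$ to $\mu$ shifts $y_\mu$ by the constant $2\pi\ii n$, for all values of the descendant variables.

\subsection{Ancestors and periods}

Now let $G$ be the Gromov--Witten potential. Let $\tau$ be a linear combination of the twisted classes $\phi_{k,p}$. These have age less than $1$ and $\chi>0$. By the dimension constraint, $G$ is therefore a power series in $\hbar$ and $t-\tau$ whose coefficients are polynomials in $\tau$ and $Q$. Here $t-\tau$ denotes the variables $t_0-\tau,t_1,t_2,\ldots$.

The quantum cohomology of $X$ is generically semisimple \cite{MT,Ros}. Let $E$ be the operator of quantum multiplication by the Euler field. Its discriminant does not depend on the coordinate along $\one$, and the coordinate along $\pt$ can be absorbed in $Q$. So for generic $(\tau,Q)$ the eigenvalues $u_1,\ldots,u_{r+1}$ of $E$ are distinct. In the rest of this section and in Section~\ref{sec:loop} we fix such a pair and a value of $\ln Q$, and we expand all series in $t-\tau$.

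Let $S(z)=1+\sum_{l\geq1}S_lz^{-l}$, where $(S_la,b)$ is the genus zero two-point function $\langle\!\langle a\psi^{l-1},b\rangle\!\rangle_0$ at $\tau$. For $\gamma\in K(X)\otimes\bc$ the periods $I_\gamma^{(m)}$ are defined by
\[
f_\gamma(\lambda;z)=\sum_{m\in\bz}I^{(m+1)}_\gamma(\lambda)(-z)^m=S(z)\sum_{m\in\bz}\tilde I^{(m+1)}_\gamma(\lambda)(-z)^m.
\]
Let $\theta$ be the skew-adjoint operator with eigenvalues $\frac12$, $-\frac12$ and $\frac12-\frac p{a_k}$ on $\one$, $\pt$ and $\phi_{k,p}$. The periods satisfy
\begin{equation}\label{ode}
\partial_\lambda I^{(m)}_\gamma=I_\gamma^{(m+1)},\qquad(\lambda-E)I_\gamma^{(m+1)}=\big(\theta-m-\tfrac12\big)I_\gamma^{(m)},\qquad\big((\lambda-E)I^{(0)}_\gamma,I_{\gamma'}^{(0)}\big)=(\gamma|\gamma').
\end{equation}
They converge for large $\lambda$ and continue analytically along any path in $\bc\setminus\{u_1,\ldots,u_{r+1}\}$; see \cite{GivA,MST}.

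Let $\bar G$ be the ancestor potential at $\tau$, normalised as in \eqref{pot}, in the variables $\bar t(z)=[S(z)(t(z)-\tau)]_+$. It contains only terms with $2g-2+n>0$, and finitely many for each $(g,n)$. Define $\bar\nabla_\gamma$ and $\bar J^-_\gamma$ by \eqref{fields}, with $I$ and $\bar t$ in place of $\tilde I$ and $t$.

In Givental's formalism, $\hbar^2\bar\nabla_\gamma+\bar J_\gamma^-$ is the linear operator attached to the vector $f_\gamma$. The quantisation $\widehat M$ of a symplectic transformation $M$ conjugates the operator attached to $f$ into the one attached to $Mf$. The relation between descendants and ancestors \cite{KM,GivQ} states that $e^{\bar G/\hbar^2}$ is a constant multiple of $\widehat SZ$. It gives
\begin{equation}\label{anc}
\nabla_\gamma=\bar\nabla_\gamma,\qquad\omega_1^\gamma=\bar J^-_\gamma+\bar\nabla_\gamma\bar G.
\end{equation}
By the Givental--Teleman theorem \cite{GivQ,Tel}, $e^{\bar G/\hbar^2}$ is also a constant multiple of $\widehat R$ applied to a product of $r+1$ rescaled Witten--Kontsevich partition functions. Here $R(z)\in\operatorname{Hom}(\bc^{r+1},H)[[z]]$ is the $R$-matrix, including the change to the normalised canonical basis $e_1,\ldots,e_{r+1}$.

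\begin{theorem}[\cite{GivA,MST}]\label{th:mst}
Continue the periods along any path to a neighbourhood of $u=u_i$. There is $\beta\in\Phi+\bz\delta$ such that
\begin{equation}\label{vanish}
f_\beta(\lambda;z)=R(z)e_i\sum_{m\in\bz}(-z)^m\,\partial_\lambda^{m+1}\frac{\sqrt2}{\sqrt{\lambda-u}},
\end{equation}
where primitives vanish at $u$. If $(\gamma|\beta)=0$, all the periods $I_\gamma^{(m)}$ are holomorphic at $u$.
\end{theorem}

The existence of $\beta\in K(X)\otimes\bc$ with these two properties and with $(\beta|\beta)=2$ is a general feature of semisimple Frobenius manifolds. The theorem of Milanov, Shen and Tseng identifies the lattice of vanishing cycles with $K(X)$, through the Gamma integral structure. It follows that $\beta$ is an affine root.

\section{Properties of $\cw$}\label{sec:W}

This section only involves the root system $\Phi$.

\subsection{Polynomial currents}

The \emph{leading term} of an element of $\Pi$ or $\ca$ is its non-zero part of lowest order. For a subspace $U$, let $\operatorname{gr}U$ be the span of the leading terms of its elements. The derivation $\partial$ sends $y_\mu^{(m)}$ to $y_\mu^{(m+1)}$. By Wick's theorem, the normally ordered product of $\Pi$ is the ordinary product plus contraction terms. These are bidifferential operators with constant coefficients, and each contraction preserves the weight and raises the order by two. Hence the product extends to $\ca$, commutes with Taylor expansion, and multiplies leading terms.

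We use two standard facts \cite{FF,FKRW}; see also \cite{BM,LYZ}.

\begin{itemize}
\item[(F1)] Let $L_n$ be the modes of the Virasoro field $y_\alpha^2/4$. The kernel $\Pi_\alpha$ is a vertex subalgebra, graded by weight. It is spanned by the vectors $L_{-n_1}\cdots L_{-n_l}v$ with $n_1\geq\cdots\geq n_l\geq2$, where $v$ is a polynomial in the $y_\nu^{(m)}$ with $\nu\perp\alpha$.
\item[(F2)] For an ADE root system, every Weyl-invariant polynomial in the $y_\mu$ is the part of order zero of an element of $\bigcap_\alpha\Pi_\alpha$.
\end{itemize}

Let $\fb_\alpha\subset\Pi$ be the differential algebra generated by $y_\alpha^2$ and the $y_\nu$ with $\nu\perp\alpha$. The vector in (F1) has leading term a non-zero multiple of $v\prod_j\partial^{n_j-2}(y_\alpha^2)$. The derivatives of $y_\alpha^2$ are algebraically independent, so
\begin{equation}\label{grlocal}
\operatorname{gr}\Pi_\alpha=\fb_\alpha.
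\end{equation}

\begin{lemma}\label{lem:local}
For any root subsystem $\Phi'\subset\Phi$ we have $\operatorname{gr}\bigcap_{\alpha\in\Phi'}\Pi_\alpha=\bigcap_{\alpha\in\Phi'}\fb_\alpha$.
\end{lemma}

\begin{proof}
One inclusion is \eqref{grlocal}. For the other, let $W'$ be the Weyl group of $\Phi'$, and let $F_1,\ldots,F_r$ be free generators of its polynomial invariants. An element $v$ of the right-hand side is $W'$-invariant. Away from the mirrors the $F_i$ are local coordinates. So $v$ is, in a unique way, a polynomial in the $\partial^mF_i$ with $m\geq1$ whose coefficients are functions regular away from the mirrors. By uniqueness these coefficients are invariant.

Near a general point of the mirror of $\alpha$, the functions $y_\alpha^2$ and $y_\nu$, $\nu\perp\alpha$, are holomorphic functions of the $F_i$. Since $v\in\fb_\alpha$, the coefficients are regular there. They are thus regular outside codimension two, hence polynomials in the $F_i$. So $v$ is a differential polynomial in the $F_i$. Each $F_i$ lifts to $\bigcap_{\alpha\in\Phi'}\Pi_\alpha$, by (F2) for the irreducible components of $\Phi'$. Derivatives and normally ordered products of these lifts give the required lift of each homogeneous part of $v$.
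\end{proof}

\subsection{Explicit currents}

\begin{lemma}\label{lem:pair}
If $\mu\in\Lambda$ and $(\mu|\alpha)=1$, then $\Gamma^j_\mu+\Gamma^j_{\mu-\alpha}\in\cw_\alpha$. The currents \eqref{explicit} belong to $\cw$.
\end{lemma}

\begin{proof}
Expansion at $\mathsf p$ multiplies $\Gamma^j_\mu$ by $\mathsf p(\mu)^j$. When $\mathsf p(\alpha)=1$, this constant is the same for $\mu$ and $\mu-\alpha$, and it is $1$ for $\pm\alpha$. Replace $j$ by a formal variable $s$ in the remaining expressions. The component of weight $n$ is then the term in $s^n$, so it suffices to apply $\Sigma_\alpha$ to series in $s$.

Put $a_\pm=\pm s/2$, $\varphi(w)=\int_0^wy_\alpha(a)\,\dd a$, $\varphi_\pm=\varphi(a_\pm)$ and $y_\pm=y_\alpha(a_\pm)$. Then $\Gamma_\alpha^s=e^{\varphi_+-\varphi_-}$, and
\[
\Sigma_\alpha\Gamma^s_\mu=\Gamma_\mu^s\,\Res_w\ e^{\varphi(w)}\Big(\frac{w-a_+}{w-a_-}\Big)^{(\mu|\alpha)},
\]
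where $\Res_w$ is the sum of the residues at $a_\pm$. This vanishes when $(\mu|\alpha)=0$. When $(\mu|\alpha)=1$ we get
\[
\Sigma_\alpha\big(\Gamma^s_\mu+\Gamma^s_{\mu-\alpha}\big)=-s\,\Gamma^s_\mu e^{\varphi_-}+s\,\Gamma^s_{\mu-\alpha}e^{\varphi_+}=0.
\]
This proves the first claim. It also treats the first current in \eqref{explicit}, since a minuscule weight pairs with a root to $0$ or $\pm1$. In the second current it accounts for all roots $\gamma\neq\pm\alpha$. The other two roots give
\begin{equation}\label{tworoots}
\Sigma_\alpha\big(\Gamma^s_\alpha+\Gamma^s_{-\alpha}\big)=e^{\varphi_+}(s^2y_--2s)+e^{\varphi_-}(s^2y_++2s).
\end{equation}
With $D=\frac1{w-a_-}-\frac1{w-a_+}$, we also have
\[
\Sigma_\alpha\sum_\nu\big(y_\nu(a_+)-y_\nu(a_-)\big)^2=\Res_w\ e^{\varphi(w)}\big(2(y_+-y_-)D+2D^2\big)=e^{\varphi_+}\Big(2y_--\frac4s\Big)+e^{\varphi_-}\Big(2y_++\frac4s\Big).
\]
Multiplied by $s^2/2$, this equals \eqref{tworoots}.
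\end{proof}

Let $s_\alpha$ be the reflection in $\alpha$. It fixes $\Pi_\alpha$ pointwise, so expansion at $\mathsf p=1$ shows that it fixes $\cw_\alpha$ pointwise. Its fixed locus in $T$ is the mirror $\mathsf p(\alpha)=1$, because some $\mu\in\Lambda$ has $(\mu|\alpha)=1$. Let $\cb_\alpha=\bigoplus_k\cb_{\alpha,k}$ be the differential algebra generated by $\bc[\Lambda]^{s_\alpha}$. Then $\cb_{\alpha,k}$ is a submodule of the finitely generated $\bc[\Lambda]^{s_\alpha}$-module $\ca_k$. Its completions are as follows.

\begin{itemize}
\item[(C1)] At a free orbit $\{\mathsf p,s_\alpha\mathsf p\}$ the map $T\to T/s_\alpha$ is \'etale. The completion consists of all $s_\alpha$-invariant elements of the completion of $\ca_k$.
\item[(C2)] At a point of the mirror, the centred variables $y_\alpha^2$ and $y_\nu$, $\nu\perp\alpha$, are formal coordinates on $T/s_\alpha$. The completion consists of the series of order $k$ whose components of each weight lie in $\fb_\alpha$.
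\end{itemize}

\begin{lemma}\label{lem:oneroot}
We have $\operatorname{gr}\cw_\alpha=\cb_\alpha$.
\end{lemma}

\begin{proof}
A leading term of an element of $\cw_\alpha$ lies in every completion of $\cb_\alpha$, by (C1), (C2) and \eqref{grlocal}. Hence it lies in $\cb_\alpha$. Conversely, fix $\mu\in\Lambda$ with $(\mu|\alpha)=1$. The algebra $\bc[\Lambda]^{s_\alpha}$ is generated by $e^{y_\mu}+e^{y_{\mu-\alpha}}$ and the $e^{y_\nu}$ with $\nu\in\Lambda\cap\alpha^\perp$. The first lifts to $\cw_\alpha$ by Lemma~\ref{lem:pair}, and the others belong to $\cw_\alpha$. By (F1), $\cw_\alpha$ is closed under $\partial$ and normally ordered products.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}

It remains to lift a given $P_0\in\bc[\Lambda]^W$. Suppose that $P_{<k}=P_0+\cdots+P_{k-1}$ has been found, such that for each root $\alpha$ some $P^\alpha\in\cw_\alpha$ agrees with $P_{<k}$ in orders less than $k$. For $k=1$ this holds by Lemma~\ref{lem:oneroot}. We will find $P_k\in\ca_k$ with
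\begin{equation}\label{congr}
P_k\equiv P^\alpha_k\mod\cb_{\alpha,k}\qquad\text{for all }\alpha\in\Phi.
\end{equation}
By Lemma~\ref{lem:oneroot} the hypothesis then holds for $k+1$. The resulting current lies in $\cw$, because a Taylor component of given weight involves finitely many orders.

The current $P_{<k}$ is fixed by every reflection. By Lemma~\ref{lem:oneroot}, the class of $P_k^\alpha$ modulo $\cb_{\alpha,k}$ does not depend on the choice of $P^\alpha$. These classes are therefore permuted by $W$. The system \eqref{congr} asks that they lie in the image of the map
\[
\ca_k\longrightarrow\bigoplus_{\alpha\in\Phi}\ca_k/\cb_{\alpha,k}
\]
of finitely generated $\bc[\Lambda]^W$-modules. It suffices to check this after completion at each orbit $W\mathsf p$.

Let $\Phi_{\mathsf p}=\{\alpha\in\Phi:\mathsf p(\alpha)=1\}$. We expand at $\mathsf p$ and use a bar for completion with respect to weight. We claim that some $U\in\bigcap_{\alpha\in\Phi_{\mathsf p}}\bar\Pi_\alpha$ agrees with $P_{<k}$ in orders less than $k$. Indeed, suppose that $U$ agrees with it in orders less than $j$, where $j<k$. For each $\alpha\in\Phi_{\mathsf p}$, the element $P^\alpha-U$ of $\bar\Pi_\alpha$ has no terms of order less than $j$. So $P_j-U_j\in\bar\fb_\alpha$ by \eqref{grlocal}. Lemma~\ref{lem:local}, applied in each weight, allows us to correct $U$ in order $j$. This proves the claim. The same argument in order $k$ gives $U_k-P_k^\alpha\in\bar\fb_\alpha$ for $\alpha\in\Phi_{\mathsf p}$.

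Since $\Lambda$ is the weight lattice, the stabiliser of $\mathsf p$ in $W$ is generated by the reflections in $\Phi_{\mathsf p}$. This is the usual statement on stabilisers of points in the affine Weyl group. The stabiliser therefore fixes $U_k$, and $U_k$ extends to a $W$-invariant element of the completion of $\ca_k$ along the orbit. At points of the orbit on the mirror of $\alpha$, this element satisfies \eqref{congr} by (C2) and equivariance. At the other points it satisfies \eqref{congr} by (C1), since both sides are $s_\alpha$-invariant. \qed

\section{Local loop equations}\label{sec:loop}

\subsection{Analytic continuation of the correlators}

Define
\begin{equation}\label{B}
B_{\gamma,\gamma'}(\lambda_1,\lambda_2)=-\frac{\partial}{\partial\lambda_1}\,\frac{\big((\lambda_1-E)I_\gamma^{(0)}(\lambda_1),I_{\gamma'}^{(0)}(\lambda_2)\big)}{\lambda_1-\lambda_2}.
\end{equation}
By \eqref{ode}, $B_{\gamma,\gamma'}-(\gamma|\gamma')/(\lambda_1-\lambda_2)^2$ is regular on the diagonal.

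\begin{lemma}\label{lem:prop}
The series $\bar\nabla_\gamma(\lambda_1)\bar J^-_{\gamma'}(\lambda_2)$ converges to the expansion of $B_{\gamma,\gamma'}$ in each of the following cases:
\begin{itemize}
\item[(i)] in powers of $1/\lambda_1$, for the branches at infinity;
\item[(ii)] in powers of $\lambda_2-u$, when $\gamma'=\beta$ is as in Theorem~\ref{th:mst} and $\lambda_1\neq u$.
\end{itemize}
\end{lemma}

\begin{proof}
The series is $-\partial_{\lambda_1}\sum_{m\geq0}(-1)^mN_m$, where $N_m=\big(I_\gamma^{(m)}(\lambda_1),I_{\gamma'}^{(-m)}(\lambda_2)\big)$. Put
\[
V_m=\big((\theta-m-\tfrac12)I_\gamma^{(m)}(\lambda_1),I_{\gamma'}^{(-m-1)}(\lambda_2)\big).
\]
Write $\lambda_1-\lambda_2=(\lambda_1-E)-(\lambda_2-E)$. As $E$ is self-adjoint and $\theta$ is skew-adjoint, \eqref{ode} gives $(\lambda_1-\lambda_2)N_m=V_{m-1}+V_m$. Hence
\[
(\lambda_1-\lambda_2)\sum_{m=0}^M(-1)^mN_m=V_{-1}+(-1)^MV_M,
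\]
and $V_{-1}$ is the numerator in \eqref{B}. In case (i) the remainder is $O(\lambda_1^{-M})$. In case (ii) it is $O\big((\lambda_2-u)^{M+1/2}\big)$ by \eqref{vanish}.
\end{proof}

From \eqref{anc} and case (i) we obtain
\begin{equation}\label{omegaanc}
\omega_1=\bar J^-+\bar\nabla\bar G,\qquad\omega_n=\hbar^{2n-2}\big(\bar\nabla\cdots\bar\nabla\bar G+\delta_{n,2}B\big)\quad(n\geq2).
\end{equation}
Apart from $B$, each coefficient on the right is a finite sum of products of components of periods. Thus the coefficients of the $\omega_n$, and of $\langle P\rangle$, converge near infinity and continue along all paths avoiding the $u_i$. We always continue all the variables along the same path. At $\hbar=0$ and $t=\tau$, the series $\kappa_1^\mu$ reduces to
\[
Y_\mu(\lambda)=\big(I_\mu^{(-1)}(\lambda),\one\big).
\]

\subsection{Regularity at a critical value}

Fix a path to $u=u_i$, and write the vector of Theorem~\ref{th:mst} as $\beta=\alpha+n_0\delta$ with $\alpha\in\Phi$. In a small disc around $u$, and with the other variables different from $u$, Theorem~\ref{th:mst} and \eqref{omegaanc} give the linear loop equations:
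\begin{itemize}
\item[(L1)] $\omega_n^{\nu,\ldots}(\lambda,\ldots)$ is holomorphic at $\lambda=u$ if $\nu\perp\alpha$;
\item[(L2)] $\omega_n^{\beta,\ldots}(\lambda,\ldots)$ is an odd meromorphic function of $\sqrt{\lambda-u}$.
\end{itemize}
The quadratic loop equations are the following form of the local recursion of \cite{DOSS,Mil}.

\begin{proposition}\label{prop:quad}
Let $\mathsf I$ be a finite set of further pairs $(\mu_j,\lambda_j)$ with $\lambda_j\neq u$. Then
\begin{equation}\label{quad}
\omega^{\beta,\beta}(\lambda,\lambda,\mathsf I)+\sum_{\mathsf I_1\sqcup\mathsf I_2=\mathsf I}\omega^\beta(\lambda,\mathsf I_1)\,\omega^\beta(\lambda,\mathsf I_2)
\end{equation}
is holomorphic at $\lambda=u$. For $\mathsf I=\varnothing$, the first term is the value of $\omega_2^{\beta,\beta}-2\hbar^2/(\lambda_1-\lambda_2)^2$ on the diagonal.
\end{proposition}

\begin{proof}
Let $\jmath(\lambda)$ be the linear operator attached to $e_i\sum_m(-z)^m\partial_\lambda^{m+1}\sqrt{2/(\lambda-u)}$. The Virasoro constraints for the $i$th Witten--Kontsevich factor \cite{Kon} say that
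\[
\Big(\jmath(\lambda_1)\jmath(\lambda)-\frac{2\hbar^2}{(\lambda_1-\lambda)^2}\Big)\Big|_{\lambda_1=\lambda}
\]
produces no negative powers of $\lambda-u$ when applied to that factor. By \eqref{vanish}, $\widehat R$ conjugates $\jmath$ into $\hbar^2\bar\nabla_\beta+\bar J^-_\beta$. So the same statement holds for this field acting on $e^{\bar G/\hbar^2}$. Its contraction with itself is $\hbar^2B_{\beta,\beta}$ by Lemma~\ref{lem:prop}(ii). This is the case $\mathsf I=\varnothing$.

Now apply the derivations $\hbar^2\bar\nabla_{\mu_j}(\lambda_j)$. They act by finite sums on the terms coming from $\bar G$. On $\bar J^-_\beta(\lambda)$ they act by the series of Lemma~\ref{lem:prop}(ii), which converges in powers of $\lambda-u$. So no negative powers are created, and the result is \eqref{quad}. By (L2) only integer powers occur.
\end{proof}

The functions $Y_\mu$ are holomorphic in $\sqrt{\lambda-u}$, and $Y_\beta(u)=0$ by \eqref{vanish}. By \eqref{delta} we get $Y_\alpha(u)=-2\pi\ii n_0$. Therefore the point $\mathsf p\in T$ defined by $\mathsf p(\mu)=e^{Y_\mu(u)}$ satisfies
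\begin{equation}\label{onmirror}
\mathsf p(\alpha)=1.
\end{equation}
For $v\in\Pi$, let $v^\sharp$ be obtained from $v$ by the substitution $y_\mu\mapsto y_\mu^\sharp=y_\mu-Y_\mu(u)$.

\begin{lemma}\label{lem:reg}
If $v\in\Pi_\alpha$, then $\langle v^\sharp\rangle$ is holomorphic at $u$.
\end{lemma}

\begin{proof}
Define the moment of a product of fields $y_{\mu_j}(\lambda_j)$ at distinct points as the sum, over partitions of the set of points, of the products of the correlators $\omega$ of the blocks, divided by $\prod_j\xi'(\lambda_j)$. By \eqref{delta}, $y^\sharp_\alpha$ may be replaced by $y_\beta$ in any moment. Put
\[
\Theta(\lambda)=\Big(y_\beta(\lambda_1)y_\beta(\lambda)-\frac{2\hbar^2}{(\xi(\lambda_1)-\xi(\lambda))^2}\Big)\Big|_{\lambda_1=\lambda}.
\]
Let $M$ be the moment of
\[
\Theta(\lambda_1)\cdots\Theta(\lambda_l)\,y^\sharp_{\nu_{l+1}}(\lambda_{l+1})\cdots y^\sharp_{\nu_n}(\lambda_n),\qquad\nu_j\perp\alpha.
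\]
By (L1) and (L2), $M$ is a single-valued meromorphic function on a polydisc centred at $(u,\ldots,u)$. Its poles lie on the diagonals, with order at most four, and on the hyperplanes $\lambda_j=u$.

There is in fact no pole along $\lambda_j=u$. For $j>l$ this is (L1). For $j\leq l$, first replace each of the other fields $\Theta$ by two fields $y_\beta$ at separate points. Group the terms of the moment according to the set $\mathsf I$ of points which share a block with a factor of $\Theta(\lambda_j)$. The dependence of each group on $\lambda_j$ is given by \eqref{quad} divided by $\xi'(\lambda_j)^2$. For $\mathsf I=\varnothing$ there is an extra term from the change of regularisation, which is a multiple of the Schwarzian derivative of $\xi$ divided by $\xi'^2$ and is holomorphic. So the polar part at $\lambda_j=u$ vanishes. It still vanishes when the separated points are brought back together.

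It follows that $M\prod_{j<j'}(\xi_j-\xi_{j'})^4$ is holomorphic on the polydisc. The change of coordinate from $\lambda$ to $\xi$ acts on coefficients by differential operators with polynomial coefficients, so it preserves holomorphy. Put $\xi_j=\xi+h_j$ and expand $M$ in the region $|h_1|>\cdots>|h_n|$. Every coefficient of this expansion is holomorphic at $u$.

The moment $M$ is built from the singular contractions $\hbar^2(\mu|\nu)/(h_j-h_{j'})^2$ and the regular cumulants $\kappa$. By Wick's theorem, the coefficients of its expansion are therefore the expectations $\langle v^\sharp\rangle$ of the vectors $v$ obtained by applying the modes of $y_\alpha^2,\ldots,y_\alpha^2,y_{\nu_{l+1}},\ldots,y_{\nu_n}$ to $1\in\Pi$, up to powers of $\hbar$. These vectors span $\Pi_\alpha$ by (F1).
\end{proof}

\section{From local to global constraints: proof of Theorem~\ref{th:main}}\label{sec:main}

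Let $P\in\cw$. Fix a monomial in $\hbar$ and $t-\tau$, and let $C(\lambda)$ be its coefficient in $\langle P\rangle$. We first take $(\tau,Q)$ generic.

\medskip\noindent\textbf{The critical values.} Continue $C$ along any path to $u=u_i$, and let $\alpha$ and $\mathsf p$ be as in Section~\ref{sec:loop}. By \eqref{expect}, $C$ is a finite sum of products of two factors. The first is a meromorphic function of $\sqrt{\lambda-u}$ which does not depend on $P$. The second is a partial derivative of a coefficient of some $P_k$, evaluated at $y=Y(\lambda)$. In particular $C$ is a convergent Laurent series in $\sqrt{\lambda-u}$.

Let $v_n$ be the sum of the Taylor components of $P$ at $\mathsf p$ of weight at most $n$. Since $Y(\lambda)-Y(u)=O(\sqrt{\lambda-u})$, replacing $P$ by $v_n^\sharp$ changes $C$ by $O\big((\lambda-u)^{n/2-c}\big)$, with $c$ independent of $n$. By \eqref{onmirror} and the definition of $\cw$ we have $v_n\in\Pi_\alpha$. So Lemma~\ref{lem:reg} shows that $C$ agrees with a holomorphic function to arbitrarily high order. Its Laurent series has neither negative nor half-integer powers, that is, $C$ is holomorphic at $u$.

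\medskip\noindent\textbf{The point at infinity.} The previous step applies to every path and every $u_i$. Hence $C$ has trivial monodromy and extends to an entire function. Near infinity, $Y_\mu-\ell_\mu$ is a convergent series in negative fractional powers of $\lambda$, and $e^{\ell_\mu}$ is a multiple of a power of $\lambda$. So $C$ is a convergent Puiseux series with finitely many positive powers. It is therefore a polynomial.

\medskip\noindent\textbf{Specialisation.} In terms of descendants,
\[
Y_\mu-\ell_\mu=-\big(\tilde I^{(0)}_\mu,\tau\big)+\nabla_\mu G\big|_{\hbar=0,\,t=\tau}.
\]
This contains only negative powers of $\lambda$, with coefficients polynomial in $\tau$ and $Q$. The other coefficients of the cumulants are also polynomial in $\tau$ and $Q$. Hence the coefficient of each power of $\lambda$ in $C$ is a polynomial in $\tau$ and $Q^{\pm1/N}$. For a power which is not a non-negative integer, it vanishes for generic $(\tau,Q)$, so it vanishes identically. Setting $\tau=0$ gives the theorem. \qed

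\section{Reconstruction of the invariants}\label{sec:unique}

\subsection{The linear terms}

Let $\varpi_0$ and $\varpi_{k,j}$ be the fundamental weights. For each of them put $m_\varpi(y)=\sum_{\mu\in W\varpi}e^{y_\mu}$. Let $\mathcal V$ be the space of linear maps $v\colon\hh\to\bc((\lambda^{-1/N}))$ of the form
\begin{equation}\label{V}
v_\mu=-\sum_{m\geq0}\bigg(\chi\rk(\mu)\frac{(m+1)!}{\lambda^{m+2}}\,g^{\pt}_m+\sum_{k,p}c_{k,p}(\mu)\frac{(p/a_k)_{m+1}}{\lambda^{m+1+p/a_k}}\,g_m^{k,p}\bigg),
\end{equation}
where the $g$'s are complex numbers and $(s)_{n}=s(s+1)\cdots(s+n-1)$. Each coefficient of $\nabla G$ has this form, the $g$'s being the corresponding coefficients of $\partial G/\partial t^{\pt}_m$ and $\partial G/\partial t_m^{k,p}$.

For $\mu\in W\varpi$ the number $\rk(\varpi-\mu)$ is a non-negative integer. So $Q^{\rk\varpi}m_\varpi(\ell+v)$ is a polynomial in $Q$. Let $\mathsf L_\varpi(v)$ be the part of its constant term which is linear in $v$.

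\begin{lemma}\label{lem:lin}
If $v\in\mathcal V$ and $\mathsf L_\varpi(v)$ is a polynomial in $\lambda$ for every fundamental weight $\varpi$, then $v=0$.
\end{lemma}

\begin{proof}
The weights $\mu\in W\varpi$ with $\rk\mu=\rk\varpi$ form the orbit of $\varpi$ under the subgroup $\prod_k\mathfrak S_{a_k}$ generated by the reflections in the legs. Only these contribute at $Q=0$. Below, $C$ stands for various non-zero constants.

By \eqref{pairing} we have $\rk\varpi_0=1/\chi$ and $c_{k,p}(\varpi_0)=0$. The weight $\varpi_0$ is fixed by the subgroup, so
\[
\mathsf L_{\varpi_0}(v)=C\lambda\,v_{\varpi_0}=C\sum_{m\geq0}(m+1)!\,g_m^{\pt}\,\lambda^{-m-1}.
\]

Now fix $k$ and write $a=a_k$, $\zeta=\zeta_k$. Put $\varepsilon_i=\varpi_{k,i}-\varpi_{k,i-1}$ for $1\leq i\leq a$, with $\varpi_{k,0}=\varpi_0$ and $\varpi_{k,a}=0$. Then $\alpha_{k,i}=\varepsilon_i-\varepsilon_{i+1}$ and $\sum_i\varepsilon_i=-\varpi_0$, and $\mathfrak S_a$ permutes the $\varepsilon_i$. From \eqref{forms} we get
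\[
\rk\varepsilon_i=-\frac1{a\chi},\qquad e^{2\pi\ii\deg\varepsilon_i}=C\zeta^{-i},\qquad c_{l,p}(\varepsilon_i)=-\delta_{k,l}\,\zeta^{-p(i-1)}.
\]
Since $\varpi_{k,j}=\varpi_0+\varepsilon_1+\cdots+\varepsilon_j$, the contributing terms of $m_{\varpi_{k,j}}$ sum to $e^{y_{\varpi_0}}\,\mathsf e_j(z_1,\ldots,z_a)$. Here $z_i=e^{y_{\varepsilon_i}}$ and $\mathsf e_j$ is the elementary symmetric polynomial. At $v=0$, and up to a power of $Q$, we have $z_i=C\zeta^{-i}\lambda^{-1/a}$. At this point $\mathsf e_1=\cdots=\mathsf e_{a-1}=0$, and therefore $z_i\,\partial\mathsf e_j/\partial z_i=(-1)^{j-1}z_i^j$. It follows that
\[
\mathsf L_{\varpi_{k,j}}(v)=C\lambda^{1-j/a}\,v_\eta,\qquad\eta=\sum_{i=1}^a\zeta^{-ij}\varepsilon_i.
\]
The vector $\eta$ has rank zero, and $c_{l,p}(\eta)\neq0$ exactly when $l=k$ and $p=a-j$. For this value of $p$,
\[
\mathsf L_{\varpi_{k,j}}(v)=C\sum_{m\geq0}(p/a)_{m+1}\,g_m^{k,p}\,\lambda^{-m-1}.
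\]
Thus each coefficient $g$ in \eqref{V} is a non-zero multiple of the coefficient of a negative power of $\lambda$ in some $\mathsf L_\varpi(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:unique}}

Let $G$ and $G'$ be admissible solutions, and let $f_1,f_2,\ldots$ be the symbols of the chosen currents. By Theorem~\ref{th:main} it suffices to prove that $\nabla G=\nabla G'$. We use induction on the total degree in $\hbar$ and $t$.

In degree zero, $\nabla G$ and $\nabla G'$ are elements $v$ and $v'$ of $Q\mathcal V[[Q]]$, by admissibility. The constraints say that $f_i(\ell+v)\in\cf_+$. Each $m_\varpi$ is a polynomial in the $f_i$, so $m_\varpi(\ell+v)\in\cf_+$, and likewise for $v'$. If $v-v'=Q^dw+O(Q^{d+1})$, then
\[
Q^{\rk\varpi}\big(m_\varpi(\ell+v)-m_\varpi(\ell+v')\big)=Q^d\,\mathsf L_\varpi(w)+O(Q^{d+1}).
\]
Lemma~\ref{lem:lin} gives $w=0$. Hence $v=v'$.

Suppose that $\nabla(G-G')$ has no terms of degree less than $n$, where $n\geq1$. Let $w\in\mathcal V[[Q]]$ be the coefficient in it of a monomial of degree $n$. For $l\geq2$ the series $\hbar^{2l-2}\nabla^l(G-G')$ has degree at least $n+l-1$. The terms $\hbar^kP_k$ with $k\geq1$ carry a positive power of $\hbar$, and $\xi'=1+O(t)$. So by \eqref{expect}, the coefficient of our monomial in the difference of the two expectations of the $i$th current is $\dd f_i|_{\ell+v}(w)$. This therefore lies in $\cf_+$. By the chain rule and the case of degree zero, $\dd m_\varpi|_{\ell+v}(w)\in\cf_+$ for every fundamental weight $\varpi$. Taking the lowest power of $Q$ and applying Lemma~\ref{lem:lin}, we conclude that $w=0$. \qed

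\subsection{An example}

Let $X=\bp^1_{2,2,2}$, so that $\Phi=D_4$. We work in genus zero and set all variables to zero except $s_k=t_0^{k,1}$. Write $\alpha_k=\alpha_{k,1}$. Then
\[
\kappa_1^{\varpi_0}=\ln(\lambda/Q^2)+3\pi\ii+O(\lambda^{-2}),\qquad\kappa_1^{\alpha_k}=\pi\ii+2\rho_k,\qquad2\rho_k=\frac{s_k}{\lambda^{1/2}}+\frac{\partial G/\partial s_k}{\lambda^{3/2}}+\cdots.
\]
The minuscule orbit of $\varpi_{1,1}$ consists of $(\pm\varpi_0\pm\alpha_1)/2$ and $(\pm\alpha_2\pm\alpha_3)/2$. The first current in \eqref{explicit}, with $j=1$, has expectation
\[
2\big(Q^{-1}\lambda^{1/2}-Q\lambda^{-1/2}\big)\sinh\rho_1-4\sinh\rho_2\sinh\rho_3+O(\lambda^{-2}).
\]
The vanishing of the coefficient of $\lambda^{-1}$ reads
\[
\frac{\partial G}{\partial s_1}=-\frac{s_1^3}{24}+Qs_2s_3+Q^2s_1,
\]
in agreement with the known quantum cohomology of $\bp^1_{2,2,2}$ \cite{Ros}.

\appendix

\section{Polynomial currents for the affine root system}\label{app}

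We show here that the construction of \cite{BM}, applied without change to $\Phi+\bz\delta$, gives no constraints. This explains why currents of infinite order are used. It is not needed for the proofs above.

Let $\widetilde\Pi$ be the polynomial ring in the $y_\gamma^{(m)}$ with $\gamma\in K(X)\otimes\bc$. Formula \eqref{screen} defines $\Sigma_\beta$ on $\widetilde\Pi$ for every affine root $\beta$.

\begin{proposition}
If $v\in\widetilde\Pi$ is annihilated by $\Sigma_\beta$ for all $\beta\in\Phi+\bz\delta$, then $v$ is a polynomial in the $y_\delta^{(m)}$.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Phi$. The substitution in \eqref{screen} is the same for all the roots $\alpha+n\delta$. Suppose that it changes $v$, and write the result as $v+\sum_{m=1}^Mv_mw^{-m}$ with $v_M\neq0$. Then $\Sigma_{\alpha+n\delta}v$ is a polynomial in $n$ with leading term
\[
n^{M-1}\,\frac{v_M\,y_\delta^{M-1}}{(M-1)!}.
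\]
It cannot vanish for all $n\in\bz$. Hence $v$ is invariant under the translations $y_\gamma^{(m)}\mapsto y_\gamma^{(m)}-(\alpha|\gamma)\,m!\,w^{-m-1}$ for all $w\neq0$. The translations which fix a polynomial form a vector space. So for each $m$ separately, $v$ is invariant under translation of $y_\gamma^{(m)}$ by multiples of $(\alpha|\gamma)$. This holds for all $\alpha\in\Phi$, so $v$ only involves the radical $\bc\delta$.
\end{proof}

\end{document}
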